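# Hole–maximum pairs in coupled Ginzburg–Landau equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two coupled complex Ginzburg–Landau equations are dominated at long times by localized objects with a hole in one field and a maximum in the other. We prove that such pairs exist as coherent structures. Shallow, uniformly propagating pairs exist for all Benjamin–Feir stable coefficients $\alpha\neq\beta$ and every coupling $0<\gamma<1$. Standing pairs, whose hole reaches zero, exist in an explicit unbounded region. This region includes every coupling, and it contains the parameter values at which the pair was originally displayed. For weak coupling, standing pairs exist at all stable $\alpha\ne\beta$. They are sources of two waves with different frequencies.

## 1. Introduction

Near a Hopf bifurcation at which two fields start to oscillate together, the slow amplitudes obey coupled complex Ginzburg–Landau (CCGL) equations. The two circular polarizations of a wide-aperture laser are a standard example [1,2].

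Much of the disordered dynamics of these equations is carried by localized objects [3,4]. Montagne and Hernández-García [5] found numerically that the dominant one is a *hole–maximum pair*. They explained other objects by the ansatz $A_+=e^{i\varphi}A_-$ and left this one open, since the ansatz forces equal moduli. The closed-form solutions obtained since then are double holes, double pulses [6] and domain walls [7]. A conservative analogue, the dark–antidark soliton, has been studied in condensates [8]. We know of no existence proof for the dissipative pair.

Here we give such proofs for
$$
\partial_tA_\pm=A_\pm+(1+i\alpha)\partial_x^2A_\pm-(1+i\beta)\left(|A_\pm|^2+\gamma|A_\mp|^2\right)A_\pm , \tag{1}
$$
where the linear gain has been scaled to one. As in [5], we take $1+\alpha\beta>0$ and $0<\gamma<1$. We also assume $\alpha\ne\beta$ and write
$$
\Gamma=1-\gamma^2,\qquad \kappa=\frac{1+i\beta}{1+i\alpha}=\tau(1+i\epsilon),\qquad \tau=\frac{1+\alpha\beta}{1+\alpha^2},\qquad \epsilon=\frac{\beta-\alpha}{1+\alpha\beta}.
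$$
The plane waves $A_\pm=a_\pm e^{i(k_\pm x-\omega_\pm t)}$ satisfy
$$
a_\pm^2+\gamma a_\mp^2=1-k_\pm^2,\qquad \omega_\pm=\beta+(\alpha-\beta)k_\pm^2 . \tag{2}
$$
Their group velocities are $2(\alpha-\beta)k_\pm$.

Section 2 constructs traveling pairs in this whole parameter range. Section 3 contains the main result, a nonperturbative construction of standing pairs. Section 4 extends these to all $\epsilon$ when $\gamma$ is small.

## 2. Traveling pairs

The single equation has homoclinic holes [9], and small pulses appear near its Eckhaus boundary [10]. We use the same mechanism. The new point is that the second field adds no critical mode and always responds with a maximum.

**Theorem 1.** *Let*
$$
k_E=\sqrt{\frac{(1-\gamma)(1+\alpha\beta)}{3+\alpha\beta+2\beta^2}} .
$$
*For every small $\varrho>0$, Eq. (1) has a solution whose moduli depend only on $\xi=x-ct$, with $c=2(\alpha-\beta)k_E+O(\varrho)$. Up to constant phases, it tends at both ends to a plane wave with $k_+=k_E+O(\varrho)$ and $k_-=0$. The functions $d=a_+^2-|A_+|^2$ and $e=|A_-|^2-a_-^2$ are positive everywhere. For some $C>0$, uniformly in $\xi$,*
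$$
d=\varrho\,\mathrm{sech}^2(C\sqrt\varrho\,\xi)+O(\varrho^{3/2}),\qquad e=\gamma d\,[1+O(\sqrt\varrho)].
$$

*Proof.* Set $A_\pm=B_\pm(\xi)e^{i(k_\pm x-\omega_\pm t)}$ with $k_+=k>0$, $k_-=0$ and $c=(\alpha-\beta)(2k+\delta)$. Then $\Gamma a_+^2=1-\gamma-k^2$. With $w_\pm=B_\pm'/B_\pm$ we obtain the six-dimensional system
$$
(|B_\pm|^2)'=2|B_\pm|^2\,\mathrm{Re}\,w_\pm,\qquad w_\pm'+w_\pm^2+\lambda_\pm w_\pm+\kappa W_\pm=0 .
$$
Here $\lambda_\pm=2ik_\pm+c/(1+i\alpha)$, $W_+=d-\gamma e$ and $W_-=\gamma d-e$. The background wave is an equilibrium. A second equilibrium is
$$
w_+=i\delta,\qquad w_-=0,\qquad e=\gamma d,\qquad d=d_*:=(2k\delta+\delta^2)/\Gamma .
$$

Put $s=c/(1+\alpha^2)$. The characteristic polynomial at the background is
$$
\chi(z)=(zQ_+-2a_+^2L_+)(zQ_--2a_-^2L_-)-4\gamma^2a_+^2a_-^2L_+L_- ,
$$
where
$$
Q_\pm=z^2+2sz+|\lambda_\pm|^2,\qquad L_+=\tau z+\frac{(\alpha-\beta)\delta}{1+\alpha^2},\qquad L_-=\tau z+s .
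$$
We have $|\lambda_-|^2=cs>0$. At $\delta=0$ we also have $\lambda_+=2ik\kappa$, and
$$
\chi=z^2Q_-(Q_+-2\tau a_+^2)-2a_-^2zL_-(z^2+2sz+\Theta),\qquad \Theta=4k^2|\kappa|^2-2\tau\Gamma a_+^2 .
$$
The function $\Theta(k)$ has a simple zero at $k_E$. There $\chi=-\Sigma z^2+O(z^3)$, with $\Sigma=2\tau\gamma^2a_+^2cs+4a_-^2s^2>0$.

At $(k,\delta)=(k_E,0)$ there is no root $z=iy$ with real $y\neq0$. Such a root would satisfy
$$
(1-\Delta_+)(1-\Delta_-)=\gamma^2,\qquad \Delta_\pm=\frac{zQ_\pm}{2a_\pm^2L_\pm},
$$
where
$$
1-\Delta_+=\gamma^2+\frac{y^2-2isy}{2\tau a_+^2},
$$
$$
2a_-^2|L_-|^2\Delta_-=y^2\left[\tau(cs-y^2)-2s^2\right]+isy\,(cs-y^2+2\tau y^2).
$$
Since $|1-\Delta_+|>\gamma^2$, we need $|1-\Delta_-|<1$. This gives $\mathrm{Re}\,\Delta_->0$, hence $cs>y^2$. Both factors $1-\Delta_\pm$ then have nonzero imaginary parts of the same sign, so their product cannot be a positive number.

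A null vector of the linearization has $\mathrm{Re}\,w_-=0$, and this forces $W_-=0$. The kernel is therefore one-dimensional, with $e=\gamma d\neq0$, and the double eigenvalue forms a Jordan block.

It follows that $(d,d')$ are coordinates on a two-dimensional center manifold [11], which contains both equilibria. The flow on it has the form
$$
d''=\phi(d)\,d\,(d_*-d)+d'\,[T+O(|d|+|d'|)],
$$
where $\phi$ and $T$ depend smoothly on $(k,\delta)$.

Let $D=\phi(0)d_*$. Then $\chi=(z^2-Tz-D)\chi_4$, with $\chi_4(0)$ close to $-\Sigma$. The value
$$
\chi(0)=\frac{4\Gamma^2a_+^2a_-^2(\alpha-\beta)^2}{(1+\alpha^2)^2}\,d_*
$$
shows that $\phi(0)>0$. At $\delta=0$, $T$ is a nonzero multiple of $\Theta$. Thus $(T,D)$ can replace $(k,\delta)$ as local parameters.

For $D>0$ put $d=d_*X(\sqrt D\,\xi)$ and $T=\vartheta\sqrt D$. Then
$$
X''=X(1-X)+\vartheta X'+O(\sqrt D).
$$
At $\vartheta=D=0$ this equation has the homoclinic orbit $X=\frac32\mathrm{sech}^2(\cdot/2)$. The derivative of its Melnikov function with respect to $\vartheta$ is $\int X'^2>0$. The orbit therefore persists along a curve $\vartheta=O(\sqrt D)$.

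On this orbit $d>0$ and $d'=O(\sqrt D\,d)$. On the center manifold $e=[\gamma+O(D)]d+O(d')$. Taking $\varrho=3d_*/2$ completes the proof. ∎

## 3. Standing pairs

By a *standing pair* we mean a solution $A_+=u(x)e^{-i\omega_+t}$, $A_-=v(x)e^{-i\omega_-t}$ with the following properties:

- $u$ is odd and vanishes only at $x=0$.
- $v$ is even, and $|v|$ attains its maximum only at $x=0$.
- As $x\to\infty$, the solution converges exponentially, up to constant phases, to a plane wave (2) with $a_\pm>0$.

We call it a *double source* if both group velocities point outwards.

**Theorem 2.** *Suppose that one of the following holds:*

*(I) $|\epsilon|\le 2/5$;*

*(II) $|\epsilon|\le2/3$ and $\gamma\le1/2$;*

*(III) $|\epsilon|\le1$ and $\gamma\le1/5$.*

*Then Eq. (1) has a standing pair. For $x>0$, $|u|$ increases strictly and $|v|$ decreases strictly, and*
$$
\tfrac12\gamma a_+^2\le|v(0)|^2-a_-^2\le\tfrac{25}{24}\gamma a_+^2 .
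$$
*The pair is a double source with $|k_+|>|k_-|>0$. In particular $\omega_+\neq\omega_-$ and $a_+<a_-$.*

The pair in Fig. 1 of [5] was observed at $(\alpha,\beta,\gamma)=(-0.35,-2,0.2)$. There $|\epsilon|=33/34$, so case (III) applies.

The proof solves alternately for the moduli and the phases and applies a fixed point theorem. This splitting is familiar from the theory of spiral waves at small twist [12]. Here $\epsilon$ is not small, and the estimates are closed by using the modulus of the hole as the independent variable.

**Reduction.** By complex conjugation we may take $\epsilon>0$. Rescale $x$ by the factor $a_+\sqrt{\tau\Gamma}$ and set
$$
u=a_+U,\qquad v=a_+V,\qquad U=re^{-i\int q},\qquad V=Re^{-i\int p}.
$$
Let $b=a_-^2/a_+^2$, and now write
$$
d=1-r^2,\qquad e=R^2-b,\qquad W=\frac{d-\gamma e}{\Gamma},\qquad Z=\frac{\gamma d-e}{\Gamma}.
$$
Then $\gamma Z=W-d$ and $-Z=e-\gamma W$. Equation (1) becomes
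$$
U''+k^2U+(1+i\epsilon)WU=0,\qquad V''+m^2V+(1+i\epsilon)ZV=0 , \tag{3}
$$
where $k$ and $m$ are the limits of $q$ and $p$ at infinity. In polar form,
$$
\begin{aligned}
r''&=-r(W+k^2-q^2), &\qquad (r^2q)'&=\epsilon Wr^2,\\
R''&=-R(Z+m^2-p^2), &\qquad (R^2p)'&=\epsilon ZR^2 .
\end{aligned} \tag{4}
$$
We work on $x\ge0$, with $r=R'=q=p=0$ at the origin. The relations (2) amount to
$$
b=1+\tau(1+\gamma)(k^2-m^2),\qquad a_+^{-2}=1+\gamma b+\tau\Gamma k^2 . \tag{5}
$$
The second one only fixes $a_+$. The waves are outgoing when $k,m>0$.

**Constants.** In each case we use the following numbers. The first two are the upper bounds for $\epsilon$ and $\gamma$.

| | $\bar\epsilon$ | $\bar\gamma$ | $g_-$ | $g_+$ | $\mu_-$ | $\mu_+$ | $\nu_-$ | $\nu_+$ |
|---|---|---|---|---|---|---|---|---|
| I | 2/5 | 1 | 0.43 | 1.56 | 0.13 | 0.09 | 0.11 | 0.04 |
| II | 2/3 | 1/2 | 0.55 | 1.21 | 0.13 | 0.18 | 0.14 | 0.02 |
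| III | 1 | 1/5 | 0.635 | 1.035 | 0.06 | 0.29 | 0.13 | 0.005 |

Define
$$
h=\sqrt{\frac{g_--\mu_-}{2}},\qquad \theta=\sqrt{\frac{g_-}{g_+}},\qquad K_+=\frac{\sqrt{g_-g_+}}{3h},\qquad K_-=\frac{\sqrt2\,g_-}{3\sqrt{g_-+\mu_+}},
$$
$$
E=1+\epsilon^2,\qquad e_0=\frac{\bar\gamma}{1-\nu_+},\qquad \eta=\sqrt{\frac{1+\nu_-}{2}},\qquad B=\tfrac14\epsilon E\eta\,(1+e_0)^{(\epsilon^2-1/2)_+},
$$
$$
\lambda(r)=\min\{r/\theta,\ r+3(1-\theta)(1-r)\}.
$$
Let $\Lambda$ and $\Delta$ be the maxima on $[0,1]$ of $\lambda(r)$ and of $K_+\lambda(r)-\frac34K_-(1+r)$, respectively. Both functions are piecewise linear, and the maxima occur at $r=3\theta/(1+3\theta)$ or at $r=1$.

We shall need these inequalities:

(a) $g_-+[1-(1-\bar\gamma^2)g_-](g_-+\mu_++\nu_+)\le1$;

(b) $1+\bar\gamma^2\nu_-+\frac12\min(\bar\gamma^2,0.54)(g_++\mu_+)\le g_+$;

(c) $\frac98\epsilon^2K_+^2\le\mu_+$;

(d) $2\epsilon^2K_+\Lambda\Delta\le\mu_-$;

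(e) $\epsilon\nu_-\left[\epsilon g_+(1+e_0)/h+\frac12\right]/[(1-\nu_+)h]<1$;

(f) $Be_0^2<\min(\frac1{10},\epsilon K_-)$;

(g) $2B^2e_0^3(1+Ee_0)\le\nu_+$;

(h) $\max\left\{2\epsilon\eta Be_0^2+\epsilon^2\eta^2e_0/(1+e_0),\ (1+e_0)^{2E}B^2e_0^3\right\}\le\nu_-$.

It suffices to check them at $\epsilon=\bar\epsilon$. The next table gives the left-hand sides, rounded up, together with approximate values of $K_\pm$.

| | $K_-$ | $K_+$ | (a) | (b) | (c) | (d) | (e) | (f) | (g) | (h) |
|---|---|---|---|---|---|---|---|---|---|---|
| I | 0.281 | 0.705 | 0.990 | 1.556 | 0.0895 | 0.127 | 0.45 | 0.094 | 0.038 | 0.102 |
| II | 0.303 | 0.593 | 0.991 | 1.209 | 0.177 | 0.111 | 0.66 | 0.048 | 0.016 | 0.134 |
| III | 0.311 | 0.504 | 0.999 | 1.032 | 0.286 | 0.055 | 0.69 | 0.017 | 0.004 | 0.120 |

**Step 1: the moduli for given phase terms.** Take $b\in[1,1+2\tau]$ and continuous functions
$$
M:[0,\infty)\to[-\mu_-,\mu_+],\qquad N:[0,\infty)\to[-\nu_-,\nu_+].
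$$
Consider
$$
r''=-r(W+Md),\qquad R''=-R(Z+Ne),\qquad r(0)=R'(0)=0 . \tag{6}
$$
We claim that (6) has exactly one solution with $0<r<1$ and $R>\sqrt b$ for $x>0$, and with $d,e\to0$ at infinity. It satisfies
$$
g_-d\le W\le g_+d,\qquad hd\le r'\le d,\qquad \frac{\gamma d}{2}\le e\le\min\left(\frac{\gamma}{1-\nu_+},\frac d\gamma\right). \tag{7}
$$

*Existence.* The quadratic form
$$
2F=\frac{d^2-2\gamma de+e^2}{\Gamma}+Md^2-Ne^2
$$
is uniformly positive definite, because $\mu_-+\nu_+<1$. Minimize $\int_0^\infty(r'^2+R'^2+F)$ subject to $r(0)=0$. Taking absolute values, and then replacing $r$ by $\min(r,1)$ and $R$ by $\max(R,\sqrt b)$, does not increase the integral. The direct method thus gives a solution of (6) with $0\le r\le1$, $R\ge\sqrt b$ and $d,e\to0$.

Uniqueness for the initial value problem gives $r>0$ for $x>0$. If $r=1$ at some point, then $r'=0$ and $r''\le0$ there. This forces $e=R'=0$ and hence $r\equiv1$, which is false. If $e=0$ at some point, then $R''<0$ at a minimum of $R$, which is impossible.

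*Lower bound for $W$.* For a constant $g$, put $y=1-\Gamma g$ and $\psi=\Gamma(W-gd)=yd-\gamma e$. Then $\psi'(0)=\psi(\infty)=0$ and
$$
\tfrac12\psi''=-yr'^2-\gamma R'^2+yr^2(W+Md)+\gamma R^2(Z+Ne). \tag{8}
$$
Take $g=g_-$. At a negative minimum of $\psi$,
$$
\gamma(Z+Ne)\le W-d+\nu_+(d-\Gamma W)<(g-1+\nu_+y)d<0 .
$$
Since $r\le1\le R$, Eq. (8) and (a) give
$$
\tfrac12\psi''<d\,[g-1+y(g+\mu_++\nu_+)]\le0,
$$
a contradiction. So $W\ge g_-d$, and in particular $e\le d/\gamma$.

Now $r$ is concave and increasing. Regarding $d$ as the variable of integration,
$$
r'^2=\int_0^d(W+Md)\,\mathrm dd . \tag{9}
$$
Hence $h^2d^2\le r'^2\le Hd^2$, where $H=(g_*+\mu_+)/2$ and $g_*=\sup W/d\le1/\Gamma$.

*Upper bound for $W$.* Let $g>1$ and $y>0$, so that $\zeta=y/\gamma<\gamma$. Suppose that $\psi$ has a positive maximum. There $e<\zeta d$ and $RR'=-\zeta rr'$.

The expression $(b+e)(Z-\nu_-e)$ decreases with $e$ at fixed $d$. Replacing $e$ by $\zeta d$ in it, we find
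$$
\gamma R^2(Z+Ne)>(b+\zeta d)(g-1-y\nu_-)\,d .
$$
If $g-1\ge y\nu_-$, Eq. (8) then gives
$$
\tfrac12\psi''>d\left[(1+\zeta d)(g-1-y\nu_-)-Hyd(1+\zeta r^2)\right].
$$
The quantity $yd(1+\zeta r^2)$ is at most $y$. It is also at most $\zeta d(2-\zeta d)\le0.54(1+\zeta d)$. So no positive maximum exists, and $W\le gd$, whenever
$$
g-1\ge y\nu_-+\min(y,0.54)H . \tag{10}
$$
When $y\le0$, the bound $W\le gd$ is trivial.

Choose $g=1+\gamma^2\nu_-+\min(\gamma^2,0.54)H$. Then $g_*\le g$, and (b) yields $g_*\le g_+$. From the table, $H+\nu_-<1$. This gives $r'\le d$. It also shows that (10) holds for $y=\gamma^2/2$, which is the bound $e\ge\gamma d/2$.

Finally, $Z+Ne\ge0$ at the maximum of $R$, so $e\le\gamma/(1-\nu_+)$. This proves (7). In particular
$$
\mathrm{sech}^2x\le d\le\mathrm{sech}^2(hx),
$$
and $d$, $e$, $r'$, $R'$ decay exponentially.

*Uniqueness.* We use the device of Brezis and Oswald [13]. For two solutions, integration by parts gives
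$$
\int\left(\frac{r_1''}{r_1}-\frac{r_2''}{r_2}\right)(r_1^2-r_2^2)=-\int(r_1^2+r_2^2)\left(\frac{r_1'}{r_1}-\frac{r_2'}{r_2}\right)^2\le0,
$$
and likewise for $R$. By (6), the two left-hand sides add up to $\int2F(d_1-d_2,e_1-e_2)$. The two solutions therefore coincide.

**Step 2: the phase of the hole.** For the solution of (6), define
$$
q=\frac{\epsilon}{r^2}\int_0^xWr^2,\qquad k=q(\infty).
$$
We show that
$$
\epsilon K_-\le k\le\epsilon K_+,\qquad -\mu_-d\le k^2-q^2\le\mu_+d . \tag{11}
$$

Regard $S=\left(2\int_0^dW\,\mathrm dd\right)^{1/2}$ as a function of $r$. It is decreasing, and $\sqrt{g_-}\,d\le S\le\sqrt{g_+}\,d$. By (9),
$$
1-\frac{\mu_-}{g_-}\le\frac{2r'^2}{S^2}\le1+\frac{\mu_+}{g_-}.
$$
Therefore
$$
Wr^2\,\mathrm dx=\frac{S}{2r'}\,r\,(-\mathrm dS),\qquad \frac{3K_-}{2\sqrt{g_-}}\le\frac S{2r'}\le\frac{3K_+}{2\sqrt{g_+}} . \tag{12}
$$
Put $I=k-r^2q=\epsilon\int_x^\infty Wr^2$. We integrate (12) by parts and use
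$$
rd+\int_r^1(1-\rho^2)\,\mathrm d\rho=\tfrac23(1-r^3).
$$
This gives
$$
\epsilon K_-(1-r^3)\le I\le\epsilon K_+(1-r^3).
$$
At $r=0$ these are the bounds on $k$.

Next, maximizing over $q$ at fixed $I$,
$$
k^2-q^2=(I+r^2q)^2-q^2\le\frac{I^2}{1-r^4}\le\epsilon^2K_+^2d\,\frac{(1+r+r^2)^2}{(1+r)^2(1+r^2)}\le\tfrac98\epsilon^2K_+^2d .
$$
By (c), this is the upper bound in (11).

For the lower bound we first prove that $q\le\epsilon K_+\lambda(r)$. The estimate $W/r'\le g_+/h$ gives $q\le\epsilon K_+r/\theta$, which is the first branch of $\lambda$.

For the second branch, note that for $\rho<r$,
$$
S(\rho)^2-S(r)^2\le g_+\left[(1-\rho^2)^2-d^2\right].
$$
Since $S(r)\ge\sqrt{g_-}\,d$, it follows that
$$
S(\rho)-S(r)\le\sqrt{g_+}\,f(r^2-\rho^2),\qquad f(t)=\sqrt{\theta^2d^2+2dt+t^2}-\theta d .
$$
The function $f$ is concave. By (12) and Jensen's inequality,
$$
r^2q\le\frac{3\epsilon K_+}{2\sqrt{g_+}}\int_0^r[S(\rho)-S(r)]\,\mathrm d\rho\le\tfrac32\epsilon K_+\,r\,f(\tfrac23r^2).
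$$
With $l=r+3(1-\theta)(1-r)$, the inequality $f(\frac23r^2)\le\frac23rl$ is equivalent to
$$
rl^2+3\theta dl-3dr-r^3\ge0 .
$$
The left-hand side equals $3(1-\theta)(1-r)^2(3\theta+2r)$, so the inequality holds. Thus $q\le\epsilon K_+\lambda(r)$.

Since $1-r^3\ge\frac34(1+r)d$, we obtain $q-k=dq-I\le\epsilon\Delta d$. Hence
$$
q^2-k^2\le2q(q-k)_+\le2\epsilon^2K_+\Lambda\Delta\,d,
$$
and (d) completes the proof of (11).

**Step 3: the fixed point.** Put $p=\epsilon R^{-2}\int_0^xZR^2$, and let $m$ be the point of $[0,\frac1{10}]$ closest to $p(\infty)$. Define new data as follows:

- $\hat M=(k^2-q^2)/d$;
- $\hat N$ is the point of $[-\nu_-,\nu_+]$ closest to $(m^2-p^2)/e$;
- $\hat b=1+\tau(1+\gamma)(k^2-m^2)_+$.

By (11), this maps the closed convex set of data $(M,N,b)$ into itself. Give that set the topology of locally uniform convergence.

The bounds (7), the uniqueness in Step 1 and dominated convergence show that the map is continuous. On bounded intervals, $d$ and $e$ have uniform positive lower bounds. The derivatives $q'=\epsilon W-2qr'/r$ and $p'=\epsilon Z-2pR'/R$ are uniformly bounded there. The image is therefore relatively compact, and the Schauder–Tychonoff theorem gives a fixed point.

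It remains to show that none of the three truncations is active at this fixed point.

**Step 4: $R$ decreases strictly.** Suppose not. Then $R'$ has a nonnegative maximum at some $x_*>0$, and $\Phi=Z+Ne=-R''/R$ vanishes there. The function $\Phi$ is the median of the three $C^1$ functions
$$
Z-\nu_-e,\qquad Z+m^2-p^2,\qquad Z+\nu_+e .
$$
We show that each of them that vanishes at $x_*$ has a negative derivative there. Then $R''>0$ just to the right of $x_*$, which contradicts the choice of $x_*$.

At $x_*$ we have $Z'\le-2\gamma rr'-2RR'$. This settles the first and third functions. For the second,
$$
(m^2-p^2)'=-2\epsilon pZ+4p^2R'/R .
$$
If the second function vanishes, then $p^2=m^2-Ne\le0.01+\nu_-e_0<\frac14$. So the last term is at most $RR'$.

To bound the other term, note that $-e\le Z\le W$ gives $|Z|\le g_+$ everywhere. Also $x_*\le r/(hd)$. Hence
$$
|p|=|p|d+|p|r^2\le\left[\epsilon g_+(1+e_0)/h+\tfrac12\right]r .
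$$
The equation $\Phi(x_*)=0$ gives $|Z|\le\nu_-e\le\nu_-\gamma d/(1-\nu_+)$. By (e), $\epsilon|pZ|<\gamma rhd\le\gamma rr'$, as required.

Thus $R'<0$ for $x>0$. Since $-Z\le e$, we also obtain
$$
R'^2=-\int_0^e(Z+Ne)\,\mathrm de\le\eta^2e^2 . \tag{13}
$$

**Step 5: the phase of the maximum.** Put $\sigma=-R'/R\ge0$ and $z=p-\epsilon\sigma$. Then $z(0)=0$, $z(\infty)=p(\infty)$, and
$$
(R^2z)'=\epsilon(R'^2-R^2Ne),\qquad\text{that is,}\qquad z'=\epsilon\sigma^2+2\sigma z-\epsilon Ne . \tag{14}
$$
By construction, $Ne$ lies between $0$ and $m^2-p^2$. If $m=0$, then $Ne\le0$ and (14) gives $p(\infty)>0$, a contradiction. So $0<m\le p(\infty)$.

Let $x_1\le\infty$ be the supremum of the $x$ for which $z\le m$ on $[0,x]$. Then $z(x_1)=m$. Let $x_2$ be the last zero of $z$ in $[0,x_1)$.

On $(x_2,x_1)$ we have $-Ne\le p^2-z^2=2\epsilon\sigma z+\epsilon^2\sigma^2$. By (14) and (13),
$$
(R^{2E}z)'\le\epsilon ER^{2E}\sigma^2\le\tfrac12\epsilon E\eta\,R^{2E-3}e\,|e'| .
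$$
Integrating up to $x_1$, dividing by $b^E$ and using $b\ge1$, we get
$$
m\le(1+e)^Ez+Be^2\qquad\text{on }[x_2,x_1). \tag{15}
$$
In particular $m\le Be(x_2)^2\le Be_0^2$. By (f), $m<\frac1{10}$ and $m<k$. The truncations in $m$ and $\hat b$ are therefore inactive.

Wherever $z>m$, Eq. (14) gives $z'\ge0$. Since $z(\infty)=m$, we conclude that $z\le m$ everywhere and $x_1=\infty$.

We now bound $m^2-p^2$ from above. For $x\le x_2$,
$$
m^2\le B^2e(x_2)^4\le B^2e_0^3\,e . \tag{16}
$$
For $x\ge x_2$, Eq. (15) gives $m-z\le(Em+Be_0)e$, so
$$
m^2-p^2\le2m(m-z)\le2B^2e_0^3(1+Ee_0)\,e .
$$
By (g), $m^2-p^2\le\nu_+e$ in both regions.

For the opposite bound, consider first the points where $p\ge0$. There $p\le m+\epsilon\sigma$, and (13) gives
$$
p^2-m^2\le\left[2\epsilon\eta Be_0^2+\epsilon^2\eta^2\frac{e_0}{1+e_0}\right]e .
$$
At points where $p<0$, we have $x<x_2$ and $|p|\le|z|$. On any interval where $z<-m$,
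$$
Ne\le(z^2-p^2)_+\le2\epsilon\sigma|z|,
$$
so $(R^{2E}z)'\ge0$. Consequently $|p|\le(1+e_0)^Em$, and (16) gives
$$
p^2\le(1+e_0)^{2E}B^2e_0^3\,e .
$$
By (h), $p^2-m^2\le\nu_-e$ everywhere. The truncation in $\hat N$ is inactive as well.

The fixed point therefore solves (4) and (5), with $k>m>0$. Extending $U$ as an odd function and $V$ as an even function gives a solution of (3) on the line. The differences $q-k$ and $p-m$ decay exponentially. The bounds on the height of the maximum follow from (7) at $x=0$. This proves Theorem 2. ∎

## 4. Weak coupling

For $\gamma=0$, Eqs. (3) are solved by $V=\sqrt b$, $m=0$ and the standing Nozaki–Bekki hole [14],
$$
r=\tanh(hx),\qquad q=kr,\qquad 3kh=\epsilon,\qquad 2h^2=1+k^2 .
$$
In this section $h$ denotes the constant defined by these relations.

The structural stability of this hole has been attributed to its reflection symmetry [15]. The transversality that this requires was verified in [16] near the real and Schrödinger limits. We verify it for every $\epsilon$ and obtain the following result.

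**Theorem 3.** *For all $\alpha\neq\beta$ with $1+\alpha\beta>0$, there is $\gamma_0>0$ such that Eq. (1) has a standing pair for $0<\gamma<\gamma_0$. It is a double source with $|k_+|>|k_-|>0$.*

*Proof.* Take $\epsilon>0$ and define $b$ by (5). Regard (4) as a first-order system in $(r,r',q,R,R',p)$.

At $\gamma=m=0$, the eigenvalues of the far-field equilibrium are $0$, $\pm\sqrt{2b}$ and the roots of
$$
z^3+(4k^2-2)z+4\epsilon k=0 .
$$
One root is $-2h$. The other two have positive sum and product, hence positive real parts. There is thus a two-dimensional strong stable manifold, which depends smoothly on $(k,m,\gamma)$.

Parametrize its solutions by $r(x_0)$ and $R(x_0)-\sqrt b$ at a fixed large $x_0$. Fix the phases there and continue the solutions back to $x=0$ using (3). We must solve $U(0)=V'(0)=0$. These are four real equations for the two parameters and $(k,m)$.

At $\gamma=0$ the Jacobian is block diagonal. In the $V$ block, varying $m$ changes $V'(0)$ in the imaginary direction, while varying $R(x_0)$ changes its real part. This block is therefore invertible.

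In the $U$ block, varying $r(x_0)$ is a translation, which moves $U(0)$ along $U'(0)$. This block is therefore invertible exactly when the flux $J=r^2q=-\mathrm{Im}(\bar UU')$ satisfies $\partial_kJ\ne0$ at $x=0$.

To check this, use $r$ as the variable along the stable manifold and put $Y=r'^2$. Then
$$
Y_r=-2r\left(d+k^2-J^2/r^4\right),\qquad J_r\sqrt Y=\epsilon r^2d .
$$
Both $Y$ and $J$ are smooth in $(r,k)$ up to $r=1$, where $Y=0$ and $J=k$. On the hole, $Y=h^2d^2$ and $J=kr^3$.

Let $j(r)=\partial_kJ$ at fixed $r$. Since $J_r=3kr^2$ vanishes at $r=0$, the derivative we need is $j(0^+)$. Put $P=\int_r^1(j(\rho)-\rho)\,\mathrm d\rho$. Differentiating in $k$ gives $\partial_kY=-4kP$ and
$$
P_{rr}+\frac{a(r)}{(1-r)^2}P=1,\qquad a(r)=\frac{6k^2r^2}{h^2(1+r)^2}.
$$
The coefficient $a$ increases with $r$, and $a(1)<3$ because $k^2<2h^2$.

Write $P=(1-r)^2G$, and let a dot denote the derivative with respect to $\log(1-r)$. Then
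$$
\ddot G+3\dot G+(2+a)G=1,\qquad j-r=(1-r)(2G+\dot G).
$$
The energy $\mathcal E=\dot G^2+(2+a)G^2-2G$ satisfies
$$
\dot{\mathcal E}=-6\dot G^2+\dot aG^2\le0 .
$$
Its limit as $r\to1$ is $-1/(2+a(1))$, so $\mathcal E<-\frac15$ throughout. If $j(0^+)=0$, then $2G+\dot G\to0$ as $r\to0$. This would give
$$
\liminf\mathcal E\ge\min_G(6G^2-2G)=-\tfrac16,
$$
a contradiction. Hence $j(0^+)\ne0$.

The implicit function theorem now gives a solution for small $\gamma$. It depends smoothly on $\gamma$ and approaches its far field at a uniform exponential rate. By $C^1$ closeness to the hole, $U$ vanishes only at the origin.

Moreover $e=\gamma\hat e+O(\gamma^2)$ in $C^2$, where
$$
\hat e''=2b\,\left(\hat e-\mathrm{sech}^2(hx)\right),\qquad \hat e'(0)=\hat e(\infty)=0 .
$$
Thus $\hat e$ is the convolution of $\mathrm{sech}^2(hx)$ with $\sqrt{b/2}\,e^{-\sqrt{2b}|x|}$. It is positive and strictly decreasing for $x>0$, with $\hat e''(0)<0$. For small $\gamma>0$, the maximum of $R$ is therefore attained only at the origin.

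Finally, Eqs. (4) give $bm=\epsilon\int_0^\infty[R'^2+R^2(p^2-m^2)]$. Since $\int_0^\infty R^2|p-m|=O(\gamma)$, this can be written as
$$
[b+O(\gamma)]\,m=\epsilon\int_0^\infty\left[R'^2+R^2(p-m)^2\right]>0 .
$$
Hence $0<m=O(\gamma^2)<k$. ∎

## 5. Conclusion

We have shown that hole–maximum pairs are true solutions of the CCGL equations. Traveling pairs exist throughout the range studied in [5], apart from the line $\alpha=\beta$. Standing pairs of full depth exist in the explicit regions of Theorem 2, and for all stable $\alpha\neq\beta$ at weak coupling. Their two components oscillate at different frequencies, so no ansatz with a constant relative phase can describe them.

Several questions are not settled here. The traveling pairs we construct are shallow and the deep pairs are at rest, so we have not proved that either family coincides with the moving objects seen in simulations. Standing pairs are not covered when both $|\epsilon|$ and $\gamma$ are large, as at the second parameter set of [5], where only Theorem 1 is known to apply. The stability of the pairs and their interactions also remain open.
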